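\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\oo}{\mathbf{0}}
\newcommand{\up}{\tau^{\uparrow}}
\newcommand{\down}{\tau^{\downarrow}}

\title[Embedding of Walsh Brownian motion with arbitrary initial law]{Embedding of Walsh Brownian Motion with Arbitrary Initial Law: Existence, Integrability and Local Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skorokhod embedding problem, Walsh Brownian motion, excursion theory, Vallois' embedding, Perkins' embedding}

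\begin{document}

\begin{abstract}
Let $Z$ be a Walsh Brownian motion with spinning measure $\kappa$ and initial law $\nu$, and let $\mu$ be a probability measure on $\R^n$. We determine all triples $(\kappa,\nu,\mu)$ for which $\mu$ can be embedded in $Z$, and give an explicit non-randomized solution. For each such triple, one solution makes $\sup_{t\le\tau}|Z_t|$ stochastically minimal, and we compute the minimal law. For every $q>0$ this decides whether some solution has $\E[\tau^q]<\infty$, provided that $\nu$ has a moment of order $2q$. We also describe all possible laws of the local time $L_\tau$ at the origin, and identify the least ones in the increasing concave and increasing convex orders. No centering condition is imposed.
\end{abstract}

\maketitle

\section{Introduction}

To solve a Skorokhod embedding problem is to stop a given process so that its position has a prescribed law. For linear Brownian motion many solutions are known; see the survey \cite{Ob04}. Two families matter here. Vallois' solutions \cite{Va83,Va92} give the extreme laws of the local time. Perkins' solution \cite{Pe86} minimizes the running maximum, and it recovers the criterion of Cereteli and Davis \cite{Da80} for the existence of a solution with $\E[\sqrt\tau]<\infty$.

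Walsh Brownian motion $Z=(\Gamma,R)$ has a reflecting Brownian motion $R$ as its radius. Each of its excursions from the origin follows a single ray, drawn from a probability measure $\kappa$ on the unit sphere $\Sp$ of $\R^n$. Bayraktar and Zhang \cite{BZ} studied its embedding problem when $Z_0=\oo$. Using Rost's theorem \cite{Ro71}, which gives a randomized stopping time and no construction, they proved that $\mu$ can be embedded exactly when its angular marginal is absolutely continuous with respect to $\kappa$. Their other results concern \emph{centered} pairs $(\mu,\kappa)$, for which the angular marginal of $|z|\mu(dz)$ is a multiple of $\kappa$. An integrable solution exists exactly when the pair is centered and $\mu$ has a second moment. For centered pairs, a barrier solution minimizes convex functions of the local time among uniformly integrable solutions. The journal version of \cite{BZ} also treats minimal stopping times for centered pairs.

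In this paper $\kappa$, the initial law $\nu$ and the target $\mu$ are arbitrary. A \emph{solution} is an almost surely finite stopping time $\tau$ with $Z_\tau\sim\mu$, when $Z_0\sim\nu$. For a Borel set $A\subset\Sp$ and $y>0$, put $f_{A,y}(\gamma r)=\ind_A(\gamma)(r\wedge y)$, where $\gamma\in\Sp$ and $r\ge0$.

Theorem~\ref{thm:exist} shows that a solution exists if and only if
\begin{equation}\label{C}
\mu(f_{A,y})\le\nu(f_{A,y})\qquad\text{whenever }\kappa(A)=0\text{ and }y>0.\tag{$*$}
\end{equation}
For $\nu=\delta_\oo$ this is the condition of \cite[Theorem 3.1]{BZ}. Our solution is explicit and can be taken in the filtration of $Z$.

We then ask how small a solution can be. Theorem~\ref{thm:max} gives an explicit function $p$ and a single solution $\tau^\circ$ such that, for every $x>0$,
\[
\min_{\tau}\ \Pp\Big[\sup_{t\le\tau}R_t>x\Big]=\Pp\Big[\sup_{t\le\tau^\circ}R_t>x\Big]=p(x+).
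\]
Consequently, if $\nu$ has a moment of order $2q$, a solution with $\E[\tau^q]<\infty$ exists if and only if $\int_0^\infty x^{2q-1}p(x)\,dx<\infty$ (Theorem~\ref{thm:mom}). This covers every $q>0$, including the critical value $q=1/2$, whereas \cite{BZ} treats $q=1$ and $\nu=\delta_\oo$. For $q=1$ we need no assumption on $\nu$. For $q\ne1$ and initial laws without a moment of order $2q$, our criterion concerns $R_0^2+\tau$, and we do not settle the question for $\tau$ alone.

Finally, let $L$ be the local time at the origin. Theorem~\ref{thm:laws} provides explicit functions $\Lambda$ and $V$ such that a probability measure $\chi$ on $[0,\infty)$ is the law of $L_\tau$ for some solution if and only if
\begin{equation}\label{LT}
\Lambda\Big(\int_{D^c}\chi((l,\infty))\,dl\Big)\le\chi(D)\le V\Big(\int_D\chi((l,\infty))\,dl\Big)\quad\text{for all Borel }D\subset(0,\infty).\tag{$\star$}
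\end{equation}
Here $D^c=[0,\infty)\setminus D$. We have not found this description in the literature, even for linear Brownian motion. Its two extreme cases minimize increasing concave and increasing convex functions of $L_\tau$ among \emph{all} solutions (Proposition~\ref{prop:concave} and Theorem~\ref{thm:convex}). The second contains the optimality result of \cite[Section 5]{BZ}.

Several ideas are borrowed. Stopping rules driven by local time with monotone boundaries are due to Vallois; see also \cite{BL92,CH07,CHO08}. Our functions $\Lambda$ and $H$ are built as in \cite{CH07,BZ}, and \cite{CH07} also treats Brownian motion started from a point other than the origin. Proposition~\ref{prop:joint} is a Walsh version of the descriptions of joint laws in \cite{Rg93,RVY02}. The operation $\ominus$ below is a variant of the shadow of \cite{BJ16}, computed through a hull of potentials as in \cite{BHN22}; its link with barrier solutions is studied in \cite{BH21}. The formula for $p$ is modelled on that of Hobson and Pedersen \cite{HP02}, who minimize the one-sided maximum of a Brownian motion with general initial law (see also \cite{Gr23}). We attain it by a filling argument in the spirit of \cite{Ro71}.

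Section 2 collects the facts about $Z$ and about potentials on the rays. Almost surely finite solutions are constructed in Section 3, and their integrability is studied in Section 4. Section 5 is devoted to the law of the local time.

\section{Walsh Brownian motion and its potentials}

\subsection{Walsh Brownian motion}
We refer to \cite{BPY89} and \cite[Section 2]{BZ} for the following facts. The process $Z$ is a Feller diffusion on $\R^n$, and $R=R_0+B+L$ with $B$ a Brownian motion. Indexed by $L$, the excursions of $Z$ form a Poisson point process. Those that have direction in $d\gamma$ and reach radius $r$ arrive at rate $\kappa(d\gamma)/r$. We write
\[
\bar R_t=\sup_{s\le t}R_s,\qquad T_x=\inf\{t:R_t\ge x\}\quad(x>0).
\]

A stopping time may refer to any filtration, satisfying the usual conditions, in which $Z$ is Markov with the Walsh semigroup. The probability space may be enlarged. In particular, the excursions may carry independent uniform marks, which amounts to using the direction space $\Sp\times[0,1]$. A stopping time of the augmented filtration of $Z$ is called \emph{natural}. We use the conventions $0\cdot\infty=0$ and $1/\infty=0$.

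\subsection{Stochastic calculus}
For a Borel set $A\subset\Sp$, let $X^A=\ind_A(\Gamma)R$. The change of variable formula \cite[Theorem 2.12]{KY19} gives
\[
dX^A_t=\ind_A(\Gamma_t)\ind_{\{R_t>0\}}\,dB_t+\kappa(A)\,dL_t .
\]
Let $L^{A,y}$ be the semimartingale local time of $X^A$ at $y>0$.

\begin{lemma}\label{lem:ito}
For every finite stopping time $\tau$ and every Borel set $D\subset[0,\infty)$,
\[
\E[\ind_D(L_\tau)f_{A,y}(Z_\tau)]+\frac12\E\int_0^\tau\ind_D(L_t)\,dL^{A,y}_t
=\ind_D(0)\nu(f_{A,y})+\kappa(A)\int_D\Pp[L_\tau>l]\,dl .
\]
\end{lemma}

\begin{proof}
Put $Y=f_{A,y}(Z)=X^A\wedge y$. By Tanaka's formula,
\[
dY=\ind_A(\Gamma)\ind_{\{0<R\le y\}}\,dB+\kappa(A)\,dL-\tfrac12\,dL^{A,y}.
\]
Since $Y\,dL=0$, we have $g(L_t)Y_t=g(0)Y_0+\int_0^tg(L)\,dY$ for $g\in C^1$. By a monotone class argument the same holds for $g=\ind_D$. Take expectations at time $\tau\wedge t$ and let $t\to\infty$, using bounded and monotone convergence.
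\end{proof}

Taking $A=\Sp$ and $D=[0,\infty)$, the occupation times formula gives, for Borel $g\ge0$,
\begin{equation}\label{occ}
\E\int_0^\tau g(R_t)\,dt=2\int_0^\infty g(y)\Big(\E[L_\tau]+\E[R_0\wedge y]-\E[R_\tau\wedge y]\Big)\,dy .
\end{equation}

\subsection{Potentials on the rays}
Let $\alpha$ be a finite measure on $(0,\infty)$, with mass $|\alpha|$. Its \emph{potential} is
\[
u^\alpha(y)=\int(r\wedge y)\,\alpha(dr),\qquad y\ge0.
\]
Potentials are exactly the concave, nondecreasing, Lipschitz functions $u$ with $u(0)=0$ and $u(y)=o(y)$ at infinity. We have
\begin{equation}\label{mass}
\partial_-u^\alpha(y)=\alpha([y,\infty)),\qquad |\alpha|=\partial_+u^\alpha(0)=\sup_{y>0}u^\alpha(y)/y .
\end{equation}
Moreover, $\alpha\le\beta$ on an open interval if and only if $u^\beta-u^\alpha$ is concave there.

\begin{lemma}\label{lem:kato}
On an open interval, let $g$ be concave and $h\ge0$ continuous. If $g-h$ is concave on each component of $\{h>0\}$, then $g-h$ is concave.
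\end{lemma}

\begin{proof}
Near each point, $g-h$ lies below a line that touches it at that point; at a zero of $h$, use a supporting line of $g$. Suppose that $g-h$ goes strictly below one of its chords. Subtract the chord and consider the leftmost minimum point. The touching line there must be horizontal, so the function is constant near that point. This contradicts the choice of the point.
\end{proof}

For $s>0$ let $Q_\alpha(s)=\inf\{r:\int_{(0,r]}y\,\alpha(dy)>s\}\in(0,\infty]$. On $\{Q_\alpha<\infty\}$, this map carries Lebesgue measure to $r\,\alpha(dr)$. For $t\in[0,\infty]$ define
\[
\alpha^{[t]}=\int_t^\infty\delta_{Q_\alpha(s)}\,\frac{ds}{Q_\alpha(s)} .
\]
Thus $\alpha^{[0]}=\alpha$, and $\alpha^{[t]}$ is obtained by removing from $\alpha$ its lowest part of first moment $t$.

\begin{lemma}\label{lem:hull}
Let $\alpha,\beta$ be finite measures on $(0,\infty)$ and $0\le t<\infty$.
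\begin{enumerate}[(i)]
\item The potential of $\alpha^{[t]}$ is the least concave majorant of $(u^\alpha-t)^+$.
\item The least concave majorant of $(u^\alpha-u^\beta)^+$ is the potential of a measure $\alpha\ominus\beta\le\alpha$. The potential of $\alpha-(\alpha\ominus\beta)$ is at most $u^\beta$.
\item We have $\alpha^{[t]}\ominus\beta=(\alpha\ominus\beta)^{[t]}$, and this measure has mass
\[
\sup_{y>0}\big(u^\alpha(y)-u^\beta(y)-t\big)^+/y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $t>0$. The difference $u^\alpha(y)-u^{\alpha^{[t]}}(y)=\int_0^t(1\wedge y/Q_\alpha(s))\,ds$ is at most $t$, with equality for $y\ge Q_\alpha(t)$. Also, $u^{\alpha^{[t]}}$ is linear on $[0,Q_\alpha(t)]$, and it vanishes if $Q_\alpha(t)=\infty$.

(ii) The majorant $c$ satisfies $0\le c\le u^\alpha$, so it is a potential. Put $h=c-u^\alpha+u^\beta\ge0$. Either $c\equiv0$ or $c>0$ on $(0,\infty)$. In both cases $c$ is affine on each component of $\{h>0\}$. By Lemma~\ref{lem:kato}, $u^\alpha-c=u^\beta-h$ is concave, and it is at most $u^\beta$.

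(iii) By (i) and (ii), a nonnegative concave function dominates the potential of either measure if and only if it dominates $u^\alpha-u^\beta-t$. So the two potentials agree. Applying the same criterion to linear functions gives the mass.
\end{proof}

Fix a finite measure $\lambda=\kappa+\lambda'$ on $\Sp$, with $\lambda'\perp\kappa$, that dominates the angular marginals of $\mu$ and $\nu$ off the origin. Let $k=d\kappa/d\lambda\in\{0,1\}$. For a finite measure $\rho$ on $\R^n$ whose angular marginal is dominated by $\lambda$, write
\[
\rho|_{\R^n\setminus\{\oo\}}=\lambda(d\gamma)\rho_\gamma(dr),\qquad u^\rho_\gamma=u^{\rho_\gamma}.
\]
By Lemma~\ref{lem:ito}, the law of every $Z_\tau$ is of this kind. Statements about $\gamma$ are meant $\lambda$-almost everywhere. All our operations on the rays are measurable in $\gamma$, because the suprema and concave majorants involved can be computed over rational points. Set
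\[
w_\gamma=u^\mu_\gamma-u^\nu_\gamma .
\]
Condition \eqref{C} says that $w_\gamma\le0$ on $\{k=0\}$.

The next lemma is the construction of Chacon and Walsh \cite{CW76}, performed on all rays at once.

\begin{lemma}\label{lem:CW}
Let $\theta$ be a finite measure on $\R^n\setminus\{\oo\}$ with $u^\theta_\gamma\le u^\nu_\gamma$. There is a natural stopping time $\sigma$, no later than the hitting time of $\oo$, such that $Z_\sigma\sim\theta+(1-|\theta|)\delta_\oo$.
\end{lemma}

\begin{proof}
Let $\ell_{\gamma,j}$ be the right tangent to $u^\theta_\gamma$ at the $j$th positive rational. Put $g_{\gamma,0}=u^\nu_\gamma$ and $g_{\gamma,j}=g_{\gamma,j-1}\wedge\ell_{\gamma,j}$, so that $g_{\gamma,j}\downarrow u^\theta_\gamma$. The set $I_{\gamma,j}=\{\ell_{\gamma,j}<g_{\gamma,j-1}\}$ is an open subinterval of $(0,\infty)$. It is bounded unless $\ell_{\gamma,j}$ is constant. Let
\[
\sigma_0=0,\qquad\sigma_j=\inf\{t\ge\sigma_{j-1}:R_t\notin I_{\Gamma_0,j}\}.
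\]
Running a Brownian motion until it leaves an interval does not change the potential outside the interval. Inside, the potential becomes affine, and constant if the interval is unbounded. By induction, the law of $Z_{\sigma_j}$ has potentials $g_{\gamma,j}$. The $\sigma_j$ increase and are bounded by the hitting time of $\oo$. Their limit has the required property by bounded convergence.
\end{proof}

\section{Almost surely finite solutions}

We start with the joint law of $(L_\tau,Z_\tau)$. For a probability measure $\chi$ on $[0,\infty)$, write $\bar\chi(l)=\chi((l,\infty))$ and $\pi_\chi(dl)=\bar\chi(l)\,dl$.

\begin{prop}\label{prop:joint}
Let $M$ be a probability measure on $[0,\infty)\times\R^n$ with first marginal $\chi$, and let $\pi=\pi_\chi$. Then $M$ is the law of $(L_\tau,Z_\tau)$ for a finite stopping time $\tau$ if and only if
\begin{equation}\label{J}
\int\ind_D(l)f_{A,y}(z)\,M(dl,dz)\le\kappa(A)\pi(D)+\ind_D(0)\nu(f_{A,y})
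\end{equation}
for all Borel sets $D\subset[0,\infty)$ and $A\subset\Sp$ and all $y>0$.
\end{prop}

\begin{proof}
Necessity follows from Lemma~\ref{lem:ito}. Assume \eqref{J}. Let $\theta(dz)=M(\{0\}\times dz)$ off the origin, and $M_0(dl)=M(dl\times\{\oo\})$. Taking $D=\{0\}$ shows that Lemma~\ref{lem:CW} applies to $\theta$. We stop at the resulting time $\sigma$ if $Z_\sigma\ne\oo$. Note that $L_\sigma=0$. Let $\bar l$ be the supremum of the support of $\chi$. If $\bar l=0$, we stop at $\sigma$ in all cases. So assume that $\bar l>0$.

Take $D\subset(0,\infty)$ and let $y\to\infty$ in \eqref{J}. It follows that, on $\{l>0,\ z\ne\oo\}$,
\[
M=\pi(dl)\,\kappa(d\gamma)\,r^{-1}P(l,\gamma;dr)
\]
for a probability kernel $P$ on $(0,\infty]$. Write $P(l,\gamma;\cdot)$ as the law of $a(l,\gamma,\xi)$, with $a$ Borel and $\xi$ uniform on $[0,1]$. For $l<\bar l$, put
\[
N(l)=\int_0^l dv\int\kappa(d\gamma)\int_0^1\frac{d\xi}{a(v,\gamma,\xi)},\qquad g(l)=e^{N(l)}\bar\chi(l).
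\]
On $(0,\bar l)$ we have $\chi=\bar\chi\,dN+M_0$. Hence $N(l)\le1/\bar\chi(l)<\infty$ and $dg=-e^N\,dM_0$. Also $g(0)=1-|\theta|-M_0(\{0\})$. We can therefore choose a variable $E\in[0,\bar l]$, independent of everything else, such that
\[
(1-|\theta|)\,\Pp[E>l]=g(l),\qquad0\le l<\bar l.
\]

Let $\xi_t$ be the mark of the excursion in progress at time $t$. On $\{Z_\sigma=\oo\}$, stop at the first time $t\ge\sigma$ at which
\begin{equation}\label{rule}
L_t\ge E,\qquad\text{or}\qquad L_t>0\ \text{ and }\ R_t\ge a(L_t,\Gamma_t,\xi_t).
\end{equation}
The excursions that reach their level $a$ form a Poisson process of intensity $dl\,\kappa(d\gamma)\,r^{-1}P(l,\gamma;dr)$. With probability $e^{-N(l)}$, none occurs up to local time $l$. So, for $0<l<\bar l$, we stop away from the origin with law
\[
g(l)e^{-N(l)}\,dl\,\kappa(d\gamma)\,r^{-1}P(l,\gamma;dr)=\pi(dl)\,\kappa(d\gamma)\,r^{-1}P(l,\gamma;dr),
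\]
and at the origin with law $-e^{-N}dg=M_0$. We stop at $(0,\oo)$ with probability $M_0(\{0\})$.

The remaining probability is $\chi([\bar l,\infty))$. It is zero if $\bar l=\infty$. Otherwise the remaining paths stop at $(\bar l,\oo)$. This is also where the remaining mass of $M$ lies, because $\pi([\bar l,\infty))=0$.
\end{proof}

If the kernel $P$ consists of point masses, no marks are needed. If $M_0$ does not charge $(0,\bar l)$, then $E$ takes only the values $0$ and $\bar l$.

Assume now that \eqref{C} holds. Put $\eta_\gamma=\mu_\gamma\ominus\nu_\gamma$, which is zero on $\{k=0\}$. Let $\eta=\kappa(d\gamma)\eta_\gamma(dr)$ and $a_\gamma=Q_{\eta_\gamma}$. Define
\begin{equation}\label{Lambda}
m=\kappa\text{-}\operatorname*{ess\,sup}_\gamma\ \sup_{y\ge0}w_\gamma(y)\in[0,\infty],\qquad
\Lambda(s)=\int\sup_{y>0}\frac{(w_\gamma(y)-s)^+}{y}\,\kappa(d\gamma),
\end{equation}
with $\Lambda(\infty)=0$. By Lemma~\ref{lem:hull}(iii),
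\[
\Lambda(s)=\int|\eta_\gamma^{[s]}|\,\kappa(d\gamma)=\int_s^\infty\!\!\int\frac{\kappa(d\gamma)}{a_\gamma(v)}\,dv .
\]
So $\Lambda$ is continuous and nonincreasing, $\Lambda(0)=|\eta|\le1$, and $\Lambda(s)>0$ exactly when $s<m$. Put $H(s)=\int_0^sdv/\Lambda(v)$ for $0\le s\le m$.

Let $\sigma$ be given by Lemma~\ref{lem:CW} for the part of $\mu-\eta$ off the origin. This is possible by Lemma~\ref{lem:hull}(ii). Define $\up$ as follows. If $Z_\sigma\ne\oo$, stop at $\sigma$. If $Z_\sigma=\oo$, toss an independent coin and stop at $\sigma$ with probability $\mu(\{\oo\})/(\mu(\{\oo\})+|\eta|)$. Otherwise let
\begin{equation}\label{up}
\up=\inf\big\{t>\sigma:\ L_t>0,\ R_t\ge a_{\Gamma_t}(H^{-1}(L_t))\big\}.
\end{equation}

\begin{thm}\label{thm:exist}
A solution exists if and only if \eqref{C} holds. In that case there is a natural solution. Moreover, $\up$ is a solution, it is natural if $\mu(\{\oo\})=0$, and
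\begin{equation}\label{lawup}
\Pp[L_{\up}>H(s)]=\Lambda(s),\qquad\E[L_{\up}\wedge H(s)]=s\quad(0\le s\le m),\qquad\E[L_{\up}]=m .
\end{equation}
\end{thm}

\begin{proof}
Necessity is Lemma~\ref{lem:ito} with $\kappa(A)=0$ and $D=[0,\infty)$.

Assume \eqref{C}. Let $M$ be the sum of $\delta_0\otimes(\mu-\eta)$ and the image of $ds\,\kappa(d\gamma)/a_\gamma(s)$ on $(0,m)\times\Sp$ under
\[
(s,\gamma)\mapsto(H(s),\gamma\,a_\gamma(s)).
\]
The second marginal of $M$ is $\mu$. Its first marginal $\chi$ satisfies $\bar\chi(H(s))=\Lambda(s)$. Since $H'=1/\Lambda$, the measure $\pi_\chi$ is the image under $H$ of Lebesgue measure on $(0,m)$. This gives \eqref{J} for $D\subset(0,\infty)$, and Lemma~\ref{lem:hull}(ii) gives it for $D=\{0\}$. The rule \eqref{rule} for this $M$ is $\up$. So $\up$ is a solution and \eqref{lawup} holds.

Only the coin is not natural. To remove it, on $\{Z_\sigma=\oo\}$ let $R$ first travel to $1$ and back to $0$. The duration of this trip has an atomless law and is independent of the paths before and after it, so it can serve as the coin. Then apply \eqref{up}, with time and local time counted from the end of the trip.
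\end{proof}

\begin{prop}\label{prop:concave}
Let $\tau$ be a solution and $\chi$ the law of $L_\tau$. Then
\begin{equation}\label{lower}
\chi(D)\ge\Lambda(\pi_\chi(D^c))\qquad\text{for all Borel }D\subset(0,\infty).
\end{equation}
Moreover, $\E[\Phi(L_\tau)]\ge\E[\Phi(L_{\up})]$ for every continuous nondecreasing concave function $\Phi$ on $[0,\infty)$. In particular $\E[L_\tau]\ge m$.
\end{prop}

\begin{proof}
Let $\rho=\Pp[Z_\tau\in\cdot\,,\ L_\tau\in D]$. Applied to $D^c$, inequality \eqref{J} gives $u_\gamma^{\mu-\rho}\le u^\nu_\gamma+\pi_\chi(D^c)k$. Equivalently, $u^\rho_\gamma\ge w_\gamma-\pi_\chi(D^c)k$. Now \eqref{mass} yields \eqref{lower}.

Put $G(l)=\E[L_\tau\wedge l]=\pi_\chi([0,l])$. By \eqref{lower} with $D=(l,\infty)$, we have $G'\ge\Lambda(G)$ almost everywhere. Suppose that $G(H(s))<s$ for some $s<m$. Then $(H\circ G)'\ge1$ on $[0,H(s)]$, so $H(G(H(s)))\ge H(s)$, which is a contradiction. Hence $G(H(s))\ge s$ for all $s<m$. By \eqref{lawup} and monotonicity, $G(l)\ge\E[L_{\up}\wedge l]$ for all $l$. Finally, $\Phi-\Phi(0)$ is a positive mixture of the identity and the functions $\cdot\wedge l$.
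\end{proof}

\section{Integrable solutions}

Assume \eqref{C} from now on.

\subsection{The smallest radial maximum}
For $x>0$ and $s\ge0$, let
\[
\Lambda_x(s)=\int\sup_{0<y\le x}\frac{w_\gamma(y)-s\,k(\gamma)}{y}\,\lambda(d\gamma).
\]
The integrand lies between $-|\nu_\gamma|-sk/x$ and $|\mu_\gamma|-sk/x$. As a function of $s$ it is convex, nonincreasing and lower semicontinuous, hence continuous. Thus $\Lambda_x$ is continuous and $\Lambda_x(s)\le1-s/x$. We can therefore define
\[
s_x=\min\{s\ge0:\Lambda_x(s)\le0\}.
\]
Both $\Lambda_x(s)$ and $s_x$ are nondecreasing in $x$, and $\Lambda_x(s_x)=0$ if $s_x>0$. Put
\begin{equation}\label{p}
\begin{aligned}
d_\gamma(x)&=\max\Big\{\frac{s_xk(\gamma)-w_\gamma(x)}{x},\ \sup_{0<y<x}\frac{w_\gamma(y)-w_\gamma(x)}{x-y}\Big\},\\
p(x)&=\mu(\{|z|\ge x\})+\int d_\gamma(x)\,\lambda(d\gamma).
\end{aligned}
\end{equation}
If $\nu=\delta_\oo$, each $w_\gamma$ is concave and the formula reduces to
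\begin{equation}\label{p0}
p(x)=\frac1x\int\Big(s_x-\int_{(0,x)}r\,\mu_\gamma(dr)\Big)^+\kappa(d\gamma).
\end{equation}

Let $C^x_\gamma$ be the least concave function on $[0,x]$ that dominates $w_\gamma$ and is at least $s_xk(\gamma)$ at $0$. It takes the values $s_xk$ and $w_\gamma(x)$ at the endpoints. Its slopes there are
\begin{equation}\label{slopes}
\partial_+C^x_\gamma(0)=\sup_{0<y\le x}\frac{w_\gamma(y)-s_xk}{y},\qquad\partial_-C^x_\gamma(x)=-d_\gamma(x).
\end{equation}
Extend $C^x_\gamma$ by $w_\gamma$ on $[x,\infty)$. Then $C^x_\gamma$ is affine on each component of $\{C^x_\gamma>w_\gamma\}$, and it increases with $x$.

\begin{lemma}\label{lem:rho}
There is a probability measure $\rho^x$ on $\R^n$ with potentials
\[
u^{\rho^x}_\gamma=u^\mu_\gamma-C^x_\gamma+s_xk .
\]
Its restriction $\theta^x$ to $\{|z|<x\}$ has mass $1-p(x)$, and $\theta^x\le\theta^{x'}\le\mu$ for $x<x'$. In particular, $p$ is nonincreasing.
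\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:kato} with $g=u^\nu_\gamma$ and $h=C^x_\gamma-w_\gamma$. It shows that $u^\mu_\gamma-C^x_\gamma+s_xk$ is concave. This function is Lipschitz, vanishes at $0$, and differs from $u^\nu_\gamma$ by a constant on $[x,\infty)$. So it is the potential of a measure $\rho^x_\gamma$. By \eqref{mass} and \eqref{slopes}, these measures have total mass $1-\mu(\{\oo\})-\Lambda_x(s_x)$, and they give mass $p(x)$ to $\{|z|\ge x\}$.

Set $\rho^x(\{\oo\})=\mu(\{\oo\})+\Lambda_x(s_x)$. If $s_x>0$, this equals $\mu(\{\oo\})$. If $s_x=0$, it lies in $[0,\mu(\{\oo\})]$, because
\[
0\ge\Lambda_x(0)\ge\int\partial_+w_\gamma(0)\,\lambda(d\gamma)=\nu(\{\oo\})-\mu(\{\oo\}).
\]
Thus $\rho^x$ is a probability measure. Its mass at the origin is nondecreasing in $x$ and at most $\mu(\{\oo\})$.

Since $C^x_\gamma$ is concave on $(0,x)$, we have $\rho^x_\gamma\le\mu_\gamma$ there. For $x<x'$, let $h=C^{x'}_\gamma-C^x_\gamma\ge0$ on $(0,x)$. Where $h>0$, the function $C^{x'}_\gamma$ is locally affine, so $-h$ is locally concave. By Lemma~\ref{lem:kato} with $g=0$, the function $-h$ is concave on $(0,x)$. This means that $\rho^x_\gamma\le\rho^{x'}_\gamma$ there.
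\end{proof}

\begin{thm}\label{thm:max}
Every solution $\tau$ satisfies $\Pp[\bar R_\tau\ge x]\ge p(x)$ for all $x>0$. There is a solution $\tau^\circ$, possibly randomized, such that $\Pp[\bar R_{\tau^\circ}>x]=p(x+)$ for all $x\ge0$.
\end{thm}

\begin{proof}
\emph{Step 1: the lower bound.} Let $\rho$ be the law of $Z_{\tau\wedge T_x}$, and let $s=\E[L_{\tau\wedge T_x}]$. Then $s\le\E[L_{T_x}]\le x$. Put $c_\gamma=u^\mu_\gamma-u^\rho_\gamma+sk$. By Lemma~\ref{lem:ito},
\[
\int_A\big(c_\gamma(y)-w_\gamma(y)\big)\,\lambda(d\gamma)=\tfrac12\E[L^{A,y}_{\tau\wedge T_x}].
\]
Hence $c_\gamma\ge w_\gamma$, with equality at $y=x$.

On $\{|z|<x\}$ we have $\rho\le\mu$. So $c_\gamma$ is concave on $[0,x]$, with $c_\gamma(0)=sk$, and
\[
\Lambda_x(s)\le\int\partial_+c_\gamma(0)\,\lambda(d\gamma)=\rho(\{\oo\})-\mu(\{\oo\})\le0 .
\]
Therefore $s\ge s_x$, and so $c_\gamma\ge C^x_\gamma$ on $[0,x]$, with equality at $x$. Comparing left derivatives at $x$ gives
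\[
\mu_\gamma([x,\infty))-\rho_\gamma([x,\infty))\le-d_\gamma(x).
\]
Integrating, we get $\Pp[\bar R_\tau\ge x]=\rho(\{|z|\ge x\})\ge p(x)$. Since a solution exists, it also follows that $p(x)\to0$ as $x\to\infty$.

\emph{Step 2: finitely many levels.} Fix $0<x_1<\dots<x_J$. Write $\rho^i,\theta^i,s_i,C^i$ for the objects attached to $x_i$. Set $\rho^0=\nu$, $\theta^0=0$, $s_0=0$ and $C^0=w$. We construct stopping times $0=\sigma_0\le\dots\le\sigma_J$ such that
\[
Z_{\sigma_i}\sim\rho^i,\qquad\E[L_{\sigma_i}]\le s_i .
\]
Let $F_0=\emptyset$ and $F_i=\{R_{\sigma_i}<x_i\}$.

Suppose that $\sigma_{i-1}$ is given, and put $\sigma_i=\sigma_{i-1}$ on $F_{i-1}$. The complement of $F_{i-1}$ has probability $b=1-|\theta^{i-1}|$. If $b=0$, then $\rho^i=\rho^{i-1}$ and we are done. Otherwise, the conditional law of $Z_{\sigma_{i-1}}$ on the complement is $(\rho^{i-1}-\theta^{i-1})/b$. Take as target $(\rho^i-\theta^{i-1})/b$, which is a probability measure by Lemma~\ref{lem:rho}. We have
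\[
u^{\rho^i}_\gamma-u^{\rho^{i-1}}_\gamma=(s_i-s_{i-1})k-(C^i_\gamma-C^{i-1}_\gamma)\le(s_i-s_{i-1})k .
\]
So this pair of laws satisfies \eqref{C}, and its constant $m$ is at most $(s_i-s_{i-1})/b$. Theorem~\ref{thm:exist} and the strong Markov property now provide $\sigma_i$.

For $y\ge x_i$ we have
\[
\E[L_{\sigma_i}]+\E[R_0\wedge y]-\E[R_{\sigma_i}\wedge y]\le\int(C^i_\gamma-w_\gamma)(y)\,\lambda(d\gamma)=0 .
\]
By \eqref{occ}, $R$ spends no time above $x_i$ before $\sigma_i$. By continuity, $\bar R_{\sigma_i}\le x_i$ on $F_i$. The events $F_i$ increase with $i$, so $\sigma_J=\sigma_i$ on $F_i$. Thus
\begin{equation}\label{grid}
\Pp[\bar R_{\sigma_J}>x_i]\le p(x_i),\qquad1\le i\le J.
\end{equation}

\emph{Step 3: passage to the limit.} We use the compactness argument of Baxter and Chacon \cite{BC77}. Let $\tau_j$ be the final time of Step 2 for the levels $i2^{-j}$, $1\le i\le j2^j$. The law of $Z_{\tau_j}$ is $\rho^x$ with $x=j$. By Lemma~\ref{lem:rho}, it is within $p(j)$ of $\mu$ in total variation. For integers $x\le j$,
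\[
\Pp[\tau_j>t]\le p(x)+\Pp[T_{x+1}>t],
\]
so the sequence $(\tau_j)$ is tight. Along a subsequence, $(Z,\tau_j)$ converges in law on $C([0,\infty),\R^n)\times[0,\infty)$ to a pair $(Z,\tau^\circ)$.

Let $(P_t)$ be the Walsh semigroup, let $f\in C_0(\R^n)$, and let $\varphi$ be bounded and continuous. The identity
\[
\E\big[\varphi(Z_{\cdot\wedge t},\tau_j\wedge t)\,\big(f(Z_{t+h})-P_hf(Z_t)\big)\big]=0
\]
passes to the limit by the Feller property. Hence $Z$ is Markov for the filtration generated by $(Z_{\cdot\wedge t},\tau^\circ\wedge t)$, and therefore for its usual augmentation. In that filtration $\tau^\circ$ is a stopping time.

The map $(Z,t)\mapsto(Z_t,\bar R_t)$ is continuous. So $Z_{\tau^\circ}\sim\mu$, and \eqref{grid} gives $\Pp[\bar R_{\tau^\circ}>x]\le p(x)$ for dyadic $x>0$. Combining this with Step 1 and taking right limits finishes the proof.
\end{proof}

When $Z$ starts at the origin, the explicit solution of Section 3 loses at most a factor of two.

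\begin{prop}\label{prop:two}
If $\nu=\delta_\oo$, then $\Pp[\bar R_{\up}\ge x]\le2p(x)$ for all $x>0$.
\end{prop}

\begin{proof}
Here $\eta_\gamma=\mu_\gamma$. Also $s_x\le m$, because $w_\gamma\le mk$. The measure $\mu-\theta^x$ has mass $p(x)$, and its potentials are at least $C^x_\gamma-s_xk\ge w_\gamma-s_xk$. By \eqref{mass} and \eqref{lawup},
\[
\Pp[L_{\up}>H(s_x)]=\Lambda(s_x)\le p(x).
\]
Suppose instead that $L_{\up}\le H(s_x)$ and $\bar R_{\up}\ge x$. Then radius $x$ is reached by an excursion with local time $l\le L_{\up}\wedge H(s_x)$ and with a direction $\gamma$ such that $a_\gamma(H^{-1}(l))\ge x$. By the compensation formula and \eqref{lawup}, the expected number of such excursions is
\[
\frac1x\int_0^{s_x}\kappa(\{\gamma:a_\gamma(s)\ge x\})\,ds .
\]
This equals $p(x)$, by the definition of $Q_{\mu_\gamma}$ and \eqref{p0}.
\end{proof}

\subsection{Moments of the stopping time}
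A function $F$ on $[0,\infty)$ is \emph{moderate} if it is continuous and increasing, $F(0)=0$, and $F(2x)\le cF(x)$ for some constant $c$. We write $\asymp$ for two-sided bounds with constants depending only on $F$.

\begin{thm}\label{thm:mom}
Assume \eqref{C}, and let $\tau$ range over all solutions. Then
\begin{align}
\inf_\tau\E\big[F(R_0+\sqrt\tau)\big]&\asymp\int_0^\infty p(x)\,dF(x)\qquad\text{for every moderate }F,\label{mod}\\
\min_\tau\E[\tau]&=2\int_0^\infty\Big(m-\int(|z|\wedge y)\,(\mu-\nu)(dz)\Big)dy .\label{mean}
\end{align}
Let $q>0$ and suppose that $\int|z|^{2q}\,\nu(dz)<\infty$. Then a solution with $\E[\tau^q]<\infty$ exists if and only if $\int_0^\infty x^{2q-1}p(x)\,dx<\infty$. For $q\ne1/2$ this holds if and only if $\E[(\up)^q]<\infty$, and it is equivalent to the following conditions:
\begin{enumerate}[(i)]
\item for $q<1/2$: $\displaystyle\int_1^\infty\big(\Lambda(s)/s\big)^{1-2q}\,ds<\infty$;
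\item for $q>1/2$: $\displaystyle\int|z|^{2q}\,\mu(dz)<\infty$ and $\displaystyle m=\int|z|\,(\mu-\nu)(dz)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=\bar R_\tau$, $Y=R_0+\sqrt\tau$ and $0<\delta\le1/2$. The strong Markov property at $T_x$ and scaling give
\[
\Pp[X\ge2x,\ Y<\delta x]\le\Pp[T_2\le\delta^2\mid R_0=1]\;\Pp[X\ge x].
\]
On $\{Y\ge2x,\ X<\delta x\}$ we have $\tau>2x^2$, and hence $R_{2x^2}<\delta x$. The Markov property at time $x^2$ gives
\[
\Pp[Y\ge2x,\ X<\delta x]\le\delta\,\Pp[\tau>x^2]\le\delta\,\Pp[Y\ge x].
\]
These are good-$\lambda$ inequalities in both directions, so \cite[Lemma IV.4.9]{RY} yields
\begin{equation}\label{bdg}
\E[F(\bar R_\tau)]\asymp\E[F(R_0+\sqrt\tau)].
\end{equation}
Together with Theorem~\ref{thm:max}, this proves \eqref{mod}. The general criterion for $\E[\tau^q]<\infty$ is the case $F(x)=x^{2q}$. Formula \eqref{mean} follows from \eqref{occ} and Proposition~\ref{prop:concave}, and the minimum is attained by $\up$.

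(i) Put $e=2q<1$. Suppose that $\E[\tau^q]<\infty$ for some solution. Since $L_\tau\le\sup_{t\le\tau}|B_t|$, the Burkholder--Davis--Gundy inequality gives $\E[L_\tau^e]<\infty$. By Proposition~\ref{prop:concave}, $\E[L_{\up}^e]<\infty$.

Conversely, $R-(R_0+L)$ is a martingale. So Lenglart's inequality \cite[Proposition IV.4.7]{RY} gives
\[
\E[\bar R_{\up}^e]\le\frac{2-e}{1-e}\,\E[(R_0+L_{\up})^e].
\]
By \eqref{bdg}, $\E[L_{\up}^e]<\infty$ therefore implies $\E[(\up)^q]<\infty$.

It remains to decide when $\E[L_{\up}^e]$ is finite. By \eqref{lawup}, it equals $e\int_0^mH(s)^{e-1}\,ds$. Since $\Lambda$ is nonincreasing,
\[
\frac{s}{2\Lambda(s/2)}\le H(s)\le\frac{s}{\Lambda(s)} .
\]
So $\int_0^mH(s)^{e-1}ds$ lies between $I$ and $2I$, where $I=\int_0^\infty(\Lambda(s)/s)^{1-e}\,ds$. The integral $I$ always converges at $0$.

(ii) Suppose that $\E[\tau^q]<\infty$ for some solution. By \eqref{bdg}, $\mu$ has a moment of order $2q$. Also $\E[B_\tau]=0$, and so
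\[
m\le\E[L_\tau]=\int|z|\,(\mu-\nu)(dz)=\lim_{y\to\infty}\int w_\gamma(y)\,\lambda(d\gamma)\le m .
\]
Conversely, assume the two conditions in (ii). As $t\to\infty$,
\[
\E[R_{\up\wedge t}]=\E[R_0]+\E[L_{\up\wedge t}]\longrightarrow\E[R_0]+m=\E[R_{\up}].
\]
By Scheff\'e's lemma, the submartingale $R_{\up\wedge\cdot}$ converges in $L^1$. Doob's inequality then gives $\E[\bar R_{\up}^{2q}]<\infty$, and \eqref{bdg} concludes the proof.
\end{proof}

\begin{remark}
Let $\nu=\delta_\oo$. Then $m$ is the essential supremum of $\gamma\mapsto\int r\,\mu_\gamma(dr)$. So the equality in (ii) says that $(\mu,\kappa)$ is centered, and $q=1$ gives back \cite[Proposition 4.1 and Theorem 4.1]{BZ}. By Proposition~\ref{prop:two} and \eqref{bdg}, in this case $\up$ has every moderate moment that any solution has, including the moment of order $1/2$.
\end{remark}

\begin{remark}
Even a bounded target can have any critical exponent in $(0,1/2)$. Let $\nu=\delta_\oo$, and let $\mu=f\kappa$ be carried by the unit sphere. Then $\Lambda(s)=\int(f-s)^+\,d\kappa$. Suppose that $\kappa(f>s)$ is of order $s^{-\beta}$ at infinity, with $\beta>1$. By (i), a solution with $\E[\tau^q]<\infty$ exists exactly when $q<(\beta-1)/(2\beta)$.
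\end{remark}

\section{The law of the local time and Vallois' embeddings}

Let $b_\gamma=Q_{\mu_\gamma}$. For $t\in[0,\infty]$, define
\begin{equation}\label{V}
V(t)=1-\int\sup_{y>0}\frac{(u^\mu_\gamma(y)-t\,k(\gamma))^+}{y}\,\lambda(d\gamma)=\mu(\{\oo\})+\int_0^t\!\!\int\frac{\kappa(d\gamma)}{b_\gamma(s)}\,ds .
\end{equation}
The two expressions agree by Lemma~\ref{lem:hull}, since both equal $1-\int|\mu_\gamma^{[tk]}|\,\lambda(d\gamma)$.

\subsection{Construction of all possible laws}
The proof of sufficiency below uses the greedy algorithm for polymatroids, an idea due to Edmonds \cite{Ed70}.

\begin{thm}\label{thm:laws}
Assume \eqref{C}. A probability measure $\chi$ on $[0,\infty)$ is the law of $L_\tau$ for some solution $\tau$ if and only if it satisfies \eqref{LT}, with $\Lambda$ and $V$ given by \eqref{Lambda} and \eqref{V}.
\end{thm}

\begin{proof}
Write $\pi=\pi_\chi$.

\emph{Step 1: necessity.} The lower bound is \eqref{lower}. For the upper bound, let $\rho=\Pp[Z_\tau\in\cdot\,,\ L_\tau\in D]$. Since $0\notin D$, inequality \eqref{J} gives $u^{\mu-\rho}_\gamma\ge u^\mu_\gamma-\pi(D)k$. By \eqref{mass}, $1-\chi(D)\ge1-V(\pi(D))$.

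\emph{Step 2: a compact convex set.} Assume \eqref{LT}. Let $\mathcal M$ be the set of probability measures on $[0,\infty]\times\R^n$ that have second marginal $\mu$ and satisfy \eqref{J} with this fixed $\pi$. By Proposition~\ref{prop:joint}, it suffices to find an element of $\mathcal M$ with first marginal $\chi$.

For fixed $y$, condition \eqref{J} says that the image of $(|z|\wedge y)M$ on $[0,\infty)\times\Sp$ is dominated by a given Radon measure. This can be tested on nonnegative $g\in C_c([0,\infty)\times\Sp)$. For such $g$, the function $g(l,\gamma)(r\wedge y)$ is bounded and continuous on $[0,\infty]\times\R^n$. Hence $\mathcal M$ is weakly closed. It is also convex and tight. Its first marginals therefore form a compact convex set.

By the Hahn--Banach theorem, it suffices to show that
\[
\sup_{M\in\mathcal M}\int\varphi(l)\,dM\ge\int\varphi\,d\chi\qquad\text{for all }\varphi\in C([0,\infty]).
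\]
Approximate $\varphi$ uniformly on $[0,\infty)$ by $\sum_{i=1}^Jc_i\ind_{D_i}$, where $c_1>\dots>c_J$ and the $D_i$ are nonempty Borel sets that partition $[0,\infty)$. Put $E_i=D_1\cup\dots\cup D_i$. Summation by parts shows that it is enough to find $M\in\mathcal M$, carried by $[0,\infty)\times\R^n$, such that
\begin{equation}\label{greedy}
M(E_i\times\R^n)\ge\chi(E_i),\qquad1\le i\le J.
\end{equation}

\emph{Step 3: the greedy choice.} Let $t_0=0$ and $t_i=\pi(E_i)\in[0,\infty]$. Let $j$ be the index with $0\in D_j$, and put $t=t_{j-1}$. Apply \eqref{LT} to $E_i$ when $i<j$, and to $E_i^c$ when $i\ge j$. This gives
\begin{equation}\label{rank}
\chi(E_i)\le V(t_i)\quad(i<j),\qquad\chi(E_i)\le1-\Lambda(t_i)\quad(i\ge j).
\end{equation}
In particular $\Lambda(t_J)=0$.

The measure $\pi$ is atomless and locally finite. So there is a Borel map $\Theta:(0,t_J)\to(0,\infty)$ that carries Lebesgue measure on $(t_{i-1},t_i)$ to $\pi|_{D_i}$ whenever $t_{i-1}<\infty$. Define
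\[
r_\gamma(s)=\begin{cases}b_\gamma(s),&s<t,\\ a_\gamma(s),&s\ge t,\end{cases}
\qquad\qquad\theta_\gamma=\mu_\gamma^{[tk]}-\eta_\gamma^{[t]} .
\]
We have $\eta^{[t]}_\gamma=\mu_\gamma^{[tk]}\ominus\nu_\gamma$. On $\{k=1\}$ this is Lemma~\ref{lem:hull}(iii), and it is trivial if $t=\infty$. On $\{k=0\}$ both sides vanish by \eqref{C}. By Lemma~\ref{lem:hull}(ii), $\theta=\lambda(d\gamma)\theta_\gamma(dr)$ is a positive measure with $u^\theta_\gamma\le u^\nu_\gamma$.

Pick $l_1\in D_1$, and let $M$ be the sum of the following three measures:
\begin{enumerate}[(a)]
\item $\mu(\{\oo\})\,\delta_{(l_1,\oo)}$;
\item $\delta_0\otimes\theta$;
\item the image of $ds\,\kappa(d\gamma)/r_\gamma(s)$ on $(0,t_J)\times\Sp$ under $(s,\gamma)\mapsto(\Theta(s),\gamma\,r_\gamma(s))$.
\end{enumerate}
Part (a) contributes nothing to the left side of \eqref{J}. Part (b) contributes at most $\ind_D(0)\nu(f_{A,y})$, and part (c) at most $\kappa(A)\pi(D)$. So \eqref{J} holds.

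For $i<j$, the mass of $E_i\times\R^n$ is $V(t_i)$, by \eqref{V}. For $i\ge j$, the part of $M$ on $E_i\times\R^n$ projects on the ray $\gamma$ to
\[
(\mu_\gamma-\mu_\gamma^{[tk]})+\theta_\gamma+(\eta^{[t]}_\gamma-\eta_\gamma^{[t_i]})=\mu_\gamma-\eta_\gamma^{[t_i]} .
\]
It also contains the atom (a), so its mass is $1-\Lambda(t_i)$. Taking $i=J$ shows that the second marginal of $M$ is $\mu$. Hence $M\in\mathcal M$, and \eqref{greedy} follows from \eqref{rank}.
\end{proof}

\subsection{Optimality of the barrier solution}
If $m=\infty$, then $\E[L_\tau]=\infty$ for every solution, and the convex problem is trivial. If $m=0$, then $L_{\up}=0$, and the natural stopping time $\sigma$ of Section 3 is an optimal solution.

Suppose that $0<m<\infty$. Then $V>0$ on $(0,\infty)$. Put
\[
K(s)=\int_0^s\frac{dv}{V(m-v)},\qquad0\le s\le m.
\]
Note that $K(m)<\infty$ if $\mu(\{\oo\})>0$. Let $\theta_\gamma=\mu_\gamma^{[mk]}$. Since $u^\nu_\gamma$ is a nonnegative concave majorant of $u^\mu_\gamma-mk$, Lemma~\ref{lem:hull}(i) gives $u^\theta_\gamma\le u^\nu_\gamma$. Let $\sigma'$ be the stopping time of Lemma~\ref{lem:CW} for this $\theta$. Set $\down=\sigma'$ if $Z_{\sigma'}\ne\oo$. Otherwise set
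\[
\down=\inf\big\{t>\sigma':\ L_t\ge K(m),\ \text{ or }\ L_t>0\text{ and }R_t\ge b_{\Gamma_t}(m-K^{-1}(L_t))\big\}.
\]
The boundary now decreases with the local time.

\begin{thm}\label{thm:convex}
Assume \eqref{C} and $0<m<\infty$. Then $\down$ is a natural solution with $\E[L_{\down}]=m$. For every solution $\tau$ and every nondecreasing convex function $\Psi$ on $[0,\infty)$,
\[
\E[\Psi(L_{\down})]\le\E[\Psi(L_\tau)].
\]
If moreover $\E[L_\tau]=m$, then for every continuous convex $\Psi$,
\[
\E[\Psi(L_{\down})]\le\E[\Psi(L_\tau)]\le\E[\Psi(L_{\up})].
\]
\end{thm}

\begin{proof}
Let $M$ be the sum of $\delta_0\otimes\theta$, of $\mu(\{\oo\})\delta_{(K(m),\oo)}$, and of the image of $ds\,\kappa(d\gamma)/b_\gamma(m-s)$ on $(0,m)\times\Sp$ under
\[
(s,\gamma)\mapsto(K(s),\gamma\,b_\gamma(m-s)).
\]
The second marginal of $M$ is $\mu$. Its first marginal $\chi$ satisfies $\bar\chi(K(s))=V(m-s)$ for $s<m$. So $\pi_\chi$ is the image under $K$ of Lebesgue measure on $(0,m)$, and \eqref{J} holds. In the rule \eqref{rule} there are no marks and $E=K(m)$, so this rule is $\down$. Hence $\down$ is a natural solution, and
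\[
\E[(L_{\down}-K(s))^+]=m-s,\qquad0\le s\le m.
\]

Let $\tau$ be a solution and $U(l)=\E[(L_\tau-l)^+]$. We claim that $U(K(s))\ge m-s$ for $s<m$. We may assume that $U(0)<\infty$. Then $U$ is Lipschitz and nonincreasing, and $U(0)\ge m$ by Proposition~\ref{prop:concave}. The upper bound in \eqref{LT} with $D=(l,\infty)$ gives $-U'\le V(U)$ almost everywhere.

If $U(K(s))<m-s$, there are $0\le l_0\le l_1<K(s)$ with $U(l_0)=m$ and $U(l_1)=m-s$. Then
\[
K(s)=\int_{m-s}^m\frac{dv}{V(v)}=\int_{l_0}^{l_1}\frac{-U'(l)}{V(U(l))}\,dl\le l_1-l_0<K(s),
\]
which is a contradiction. This proves the claim.

It follows that $\E[(L_{\down}-l)^+]\le U(l)$ for all $l\ge0$, which is the first inequality. When the means are equal, this comparison and that of Proposition~\ref{prop:concave} both become comparisons in convex order. This proves the last assertion.
\end{proof}

\begin{remark}
Let $\nu=\delta_\oo$ and let $(\mu,\kappa)$ be centered. A solution with $Z_{\tau\wedge\cdot}$ uniformly integrable has $\E[L_\tau]=\int|z|\,\mu(dz)=m$. So Theorem~\ref{thm:convex} gives the minimum found in \cite[Section 5]{BZ}, without the bound on $\Psi'$ assumed there. It also gives the corresponding maximum.
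\end{remark}

\end{document}
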